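# Computing Agglomerative Clusterings in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agglomerative clustering repeatedly merges the two closest clusters. Average linkage and Ward's method are two of its most widely used versions. The standard exact algorithms for both take quadratic time even in the plane, and for average linkage they also take quadratic space.

We give linear-space algorithms for $n$ points in any fixed dimension $d$. They compute Ward's clustering exactly in $O(n\log^3 n)$ time and the $\ell_1$ average-linkage clustering exactly in $O(n\log^2 n)$ time. For Euclidean average linkage, whose values are sums of square roots, they decide every merge to $L\ge\log_2 n$ bits in $O(nL^{d+2}\log^2 n)$ time. These bounds do not depend on the spread of the points. The same framework reduces complete linkage to diameter computations, which gives near-linear time in $\mathbb R^3$ for polynomial spread.

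## 1 Introduction

An agglomerative clustering of a point set starts with every point in its own cluster and merges the two closest clusters until one is left. A *linkage* specifies what "closest" means. Average linkage uses the mean distance between the points of two clusters, and complete linkage uses the largest distance. Ward's method uses the increase in the sum of squared distances to the centroids.

These methods were introduced in taxonomy [17] and statistics [18], and have become standard tools of data analysis. Their quadratic cost limits the size of the inputs on which they can be run.

Geometry helps some linkages more than others. Single linkage amounts to a minimum spanning tree, which takes $O(n\log n)$ time in the plane and about $n^{4/3}$ time in $\mathbb R^3$ [2]. Centroid linkage is a dynamic closest pair problem and takes $O(n\log n)$ time in any fixed dimension [7]. For complete linkage, Krznaric and Levcopoulos gave near-linear algorithms in the plane [11] and for $\ell_1$ and $\ell_\infty$ in any fixed dimension [12]. For the Euclidean norm in dimension three and higher they gave approximations.

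For average linkage and Ward's method, the standard bound is the $O(n^2)$ of the nearest-neighbour chain algorithm [14,15]. Spatial data structures speed this algorithm up in practice [19]. Much recent work avoids the quadratic cost by merging pairs that are only approximately closest [1,5]. To our knowledge, no near-linear exact algorithm was known for either method, and no subquadratic one for average linkage, even in the plane.

We show that both methods can be run in near-linear time and linear space in every fixed dimension. For $d\ge3$ this is faster than the best known bound for single linkage. The algorithms for Ward's method and for $\ell_1$ average linkage are exact. For Euclidean average linkage, every merge is optimal up to a factor $1+2^{-L}$, at a cost polynomial in $L$. Exact comparison in this case involves sums of square roots, for which no polynomial-time method is known in the bit model. Some restriction on $d$ is needed: the first merge finds a closest pair, which under the Strong Exponential Time Hypothesis takes essentially quadratic time in polylogarithmic dimension [10].

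Our method follows the scheme by which Alewijnse, Bouts, ten Brink and Buchin compute the greedy spanner in linear space [4]. A sorted well-separated pair decomposition feeds a small priority queue of candidates. A packing argument bounds how often candidates are recomputed, and a subroutine evaluates each candidate from its smaller side. Working in phases of growing scale with few overlapping clusters goes back to [11], and a packing property of Ward's method is also used in [5].

The main obstacle is that average-linkage clusters need not be separated in space. They can interleave and even share a centroid. We prove that only a constant number can do so at any one place. We also prove that the smaller sides of all evaluated pairs have total size $O(n\log n)$.

Section 2 fixes notation, and Section 3 proves the packing properties. Section 4 gives the framework and its analysis. Section 5 supplies the subroutine for each linkage and states the resulting bounds.

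## 2 Notation and preliminaries

Let $V$ be a set of $n$ distinct points in $\mathbb R^d$. Constants may depend on $d$. We use the real RAM with square roots. The norm $\|\cdot\|$ is Euclidean, except that for average linkage we also allow $\ell_1$. A *cluster* is a nonempty set $A\subseteq V$, and $c(A)$ is its centroid. For disjoint clusters, the three linkages are

$$
\begin{aligned}
\text{average:}\quad &D(A,B)=\frac1{|A||B|}\sum_{a\in A,\,b\in B}\|a-b\|,\\
\text{Ward:}\quad &D(A,B)=\sqrt{\frac{2|A||B|}{|A|+|B|}}\;\|c(A)-c(B)\|,\\
\text{complete:}\quad &D(A,B)=\max_{a\in A,\,b\in B}\|a-b\|.
\end{aligned}
$$

The textbook algorithm is the following, with ties broken arbitrarily.

**Algorithm** LinkageOriginal$(V)$
1. $\Pi\gets$ the partition of $V$ into single points
2. **while** $|\Pi|>1$ **do** replace two clusters of $\Pi$ that minimize $D$ by their union

The *level* $\mu(\Pi)$ is the smallest value of $D$ between two clusters of $\Pi$. The *value* of a merge of $A$ and $B$ is $D(A,B)$. A *run* is a sequence of merges from single points to $V$. It is *$\eta$-accurate* if every merge has value at most $1+\eta$ times the current level, and *exact* if $\eta=0$.

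Put $\kappa=21^d$, so that a ball of radius $5r$ can be covered by $\kappa$ balls of radius $r/2$. For average linkage we consider runs with $\eta\le1/(32\kappa)$. For the other two linkages we consider only exact runs.

Levels never decrease during a run. For average and complete linkage, $D(A\cup B,C)$ is a convex combination or the maximum of $D(A,C)$ and $D(B,C)$. For Ward's method the claim follows from the Lance–Williams formula [13],

$$D(A\cup B,C)^2=\frac{(|A|+|C|)D(A,C)^2+(|B|+|C|)D(B,C)^2-|C|D(A,B)^2}{|A|+|B|+|C|}.$$

Hence every merge that precedes $\Pi$ has value at most $(1+\eta)\mu(\Pi)$.

The *weight* of a cluster is $\omega(A)=\sqrt{|A|}$ for Ward's method and $\omega(A)=1$ otherwise. Its *class* is $\lfloor\log_2\omega(A)\rfloor$. For all three linkages,

$$D(A,B)\ \ge\ \lambda(A,B):=\min(\omega(A),\omega(B))\,\|c(A)-c(B)\|.$$

For Ward's method we also have $D\le\sqrt2\,\lambda$.

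A *well-separated pair decomposition* (WSPD) is a family of pairs $\{U,W\}$ of subsets of $V$ such that any two distinct points lie on opposite sides of exactly one pair. We require the diameters of $U$ and $W$ to be at most half the distance between $U$ and $W$. A WSPD with $O(n)$ pairs can be computed in $O(n\log n)$ time and $O(n)$ space [8]. For each pair we fix representatives $u\in U$ and $w\in W$, and call $\|u-w\|$ its *length*.

## 3 Properties of the clusters and the WSPD

The algorithm will use the WSPD to decide which points can matter at the current scale. It keeps a partition of $V$ into *groups*, initially single points. To *treat* a well-separated pair is to unite the groups of its representatives.

**Observation 1.** *Once all pairs of length at most $2\|x-y\|$ have been treated, $x$ and $y$ are in the same group.*

*Proof.* Let $\{U,W\}$ be the pair with $x\in U$ and $y\in W$. Its length is at most $2\|x-y\|$, so its representatives $u,w$ are in the same group. Both $\|x-u\|$ and $\|y-w\|$ are at most $\|x-y\|/2$. The claim follows by induction on the distance. ∎

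**Observation 2.** *Let $C$ be formed from clusters $S_1,\dots,S_k$ by merges of value at most $H$.*

*(a) Some $i$ satisfies $\omega(S_i)\|c(S_i)-c(C)\|\le H$. If $k=2$, both do.*

*(b) For average linkage, $\sum_i |S_i|\,\|c(S_i)-c(C)\|\le |C|\,H$.*

*Proof.* For Ward's method, a merge of value $v$ raises the sum of squared distances to the centroids by $v^2/2$. Therefore $\sum_i|S_i|\,\|c(S_i)-c(C)\|^2\le(k-1)H^2/2$, which gives (a).

For the other linkages, let $X,X'$ be independent uniform points of $C$, and let $S(X)$ be the $S_i$ containing $X$. If $S(X)\ne S(X')$, condition on the merge, say of $A_1$ and $A_2$, that joins them. By convexity of the norm, the conditional mean of $\|c(S(X))-c(S(X'))\|$ is at most the mean distance between $A_1$ and $A_2$, and so at most $H$. Since $c(C)=\mathbb E\,c(S(X'))$, convexity also gives $\mathbb E\|c(S(X))-c(C)\|\le H$. This proves (b) and the first part of (a). If $k=2$, then $c(C)$ lies on the segment from $c(S_1)$ to $c(S_2)$, whose length is at most $H$. ∎

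We now show that clusters cannot crowd together. For average linkage we distinguish clusters that contain a large piece from half the current level from those that do not. Two clusters of the first kind cannot have nearly the same distribution. Many clusters of the second kind would imply even greater crowding earlier in the run.

**Lemma 3.** *For average linkage and every partition $\Pi$ of a run, a ball of radius $\mu(\Pi)$ contains the centroids of $O(1)$ clusters of $\Pi$.*

*Proof.* Let $N$ be the largest such number in the run, and let $\Pi$ attain it. Scale and translate so that the ball is the unit ball and $\mu(\Pi)=1$. Let $\Pi'$ be the first partition of level at least $1/2$. Call its clusters *pieces*.

Let $A$ be one of the $N$ clusters, and let $X,X'$ be independent uniform points of $A$. Put $I(A)=\mathbb E\|X-X'\|$, and let $q(A)$ be the probability that $X$ and $X'$ lie in the same piece. Conditioned on the merge that joins $X$ and $X'$, their mean distance is the value of that merge. This value is at most $1+\eta$, and at most $(1+\eta)/2$ for merges inside a piece. Hence

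$$I(A)\le(1+\eta)\bigl(1-q(A)/2\bigr).\tag{1}$$

Put $\delta=1/(8\kappa)$. Call $A$ *diffuse* if $q(A)\le\delta$, and *concentrated* otherwise.

*Diffuse clusters.* By Observation 2(b) with $H=2$ and Markov's inequality, at least half the points of $A$ lie in pieces whose centroids are within distance $4$ of $c(A)$. If there are $k$ such pieces, then $q(A)\ge1/(4k)$ by Cauchy–Schwarz. So a diffuse cluster has at least $2\kappa$ pieces with centroids within distance $5$ of the origin. By the choice of $N$, every ball of radius $1/2$ holds at most $N$ centroids of pieces. There are thus at most $\kappa N$ such pieces in total, and at most $N/2$ diffuse clusters.

*Concentrated clusters.* Since $\eta\le\delta/4$, (1) gives $I(A)\le1-\delta/4$. Put $\varepsilon=\delta/400$. Partition the ball of radius $1/\varepsilon$ around the origin into $k=O(1)$ cells of diameter at most $\varepsilon$, and pick a point $z_i$ in cell $i$. Let $p_i(A)$ be the fraction of $A$ in cell $i$, and let $m(A)=\mathbb E\|X\|\le\|c(A)\|+I(A)\le3$. The *signature* of $A$ consists of the integers $\lfloor m(A)/\varepsilon\rfloor$ and $\lfloor kp_i(A)/\varepsilon^2\rfloor$ for $1\le i\le k$. There are $O(1)$ possible signatures. We claim that distinct concentrated clusters have distinct signatures.

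Define $g(x,y)=\|x\|+\|y\|-\|x-y\|$. It is $2$-Lipschitz in each argument and satisfies $0\le g(x,y)\le2\min(\|x\|,\|y\|)$. Let $B$ be one of the $N$ clusters, possibly $A$, and let $Y$ be uniform in $B$ and independent of $X$. Put $G(A,B)=\sum_{i,j}p_i(A)p_j(B)g(z_i,z_j)$. Then

$$|\mathbb E\,g(X,Y)-G(A,B)|\le40\varepsilon.\tag{2}$$

Indeed, rounding inside the cells costs at most $4\varepsilon$. The event $\|X\|>1/\varepsilon$ has probability at most $3\varepsilon$, so it contributes at most $3\varepsilon\cdot2\,\mathbb E\|Y\|\le18\varepsilon$. The same holds for $Y$.

Suppose that distinct concentrated clusters $A$ and $B$ have the same signature. Then $|m(A)-m(B)|\le\varepsilon$ and $|G(A,B)-G(A,A)|\le(2/\varepsilon)\varepsilon^2=2\varepsilon$. Using (2) twice,

$$D(A,B)=m(A)+m(B)-\mathbb E\,g(X,Y)\le 2m(A)-\mathbb E\,g(X,X')+83\varepsilon=I(A)+83\varepsilon<1.$$

This contradicts $\mu(\Pi)=1$. We conclude that $N\le N/2+O(1)$. ∎

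The next lemma is an overlap bound of the kind used in [11]. We include a proof that works in every dimension.

**Lemma 4.** *Lemma 3 also holds for complete linkage.*

*Proof.* Choose $N$ and $\Pi$ and normalize as before. Clusters of $\Pi$ have diameter at most $1$, so the $N$ clusters lie in the ball $K$ of radius $2$ around the origin.

Put $J=\lceil\log_2(2\kappa)\rceil$, $\delta=1/(2J)$ and $\mu_j=1-j\delta$. Let $\Pi_0=\Pi$. For $1\le j\le J$, let $\Pi_j$ be the first partition of level at least $\mu_j$. Let $N_j$ count the clusters of $\Pi_j$ contained in $K$. Cut $K$ into $O(1)$ cells of diameter at most $\delta$, and let $f$ be the number of sets of cells.

Fix $j<J$. If two of the $N_j$ clusters have diameter less than $\mu_{j+1}$ and meet the same cells, then their linkage is less than $\mu_{j+1}+\delta=\mu_j$, which is impossible. So all but at most $f$ of them have diameter at least $\mu_{j+1}$. Each of these consists of at least two clusters of $\Pi_{j+1}$. Hence $N_{j+1}\ge2N_j-f$.

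If $N\ge f$, it follows that $N_J\ge2\kappa(N-f)$. On the other hand, $\mu(\Pi_J)\ge1/2$ gives $N_J\le\kappa N$. Thus $N\le2f$. ∎

**Corollary 5.** *Let $\gamma$ be a constant. For each of the three linkages, every partition $\Pi$ of a run and every point $o$, there are $O(1)$ clusters $A\in\Pi$ of any one class with $\omega(A)\|c(A)-o\|\le\gamma\,\mu(\Pi)$.*

*Proof.* For average and complete linkage, cover the ball of radius $\gamma\mu(\Pi)$ by balls of radius $\mu(\Pi)$. For Ward's method, $D\le\sqrt2\,\lambda$ shows that centroids of class $i$ are at least $\mu(\Pi)/2^{i+2}$ apart. Those in question lie in a ball of radius $\gamma\mu(\Pi)/2^i$. ∎

## 4 Algorithm

We assume a subroutine Evaluate$(A,B)$ that returns a number between $D(A,B)$ and $(1+\eta)D(A,B)$. Section 5 describes it.

The algorithm works in *rounds*. A round has a scale $h$ and performs merges of value less than $2h$. Every cluster lies inside one group. A group is *awake* if it contains at least two clusters, and only awake groups are looked at.

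An awake group has a grid $i$ of side length $h/2^i$ for each class $i$. A cluster of class $j$ is stored, by its centroid, in grids $0,\dots,j$. Two clusters of the same group are *neighbours* if, in the grid of the smaller of their classes, their cell indices differ by at most $2$ in each coordinate. For clusters of the same group,

$$\lambda(A,B)<2h\ \Longrightarrow\ A,B\text{ are neighbours}\ \Longrightarrow\ \lambda(A,B)<6dh.\tag{3}$$

**Algorithm** FillQueue$(Q,h)$
1. treat all untreated well-separated pairs of length at most $12h$
2. **for** every awake group **do**
3. &emsp;store its clusters in the grids
4. &emsp;insert each pair $A,B$ of neighbours into $Q$ with key Evaluate$(A,B)$

**Algorithm** Linkage$(V)$
1. compute the WSPD and sort its pairs by length
2. make every point a cluster and a group; $h\gets0$; $Q\gets$ an empty priority queue
3. **while** there is more than one cluster **do**
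4. &emsp;**if** no group is awake **then** $h\gets\max(h,\ell/12)$, where $\ell$ is the length of the first untreated pair
5. &emsp;FillQueue$(Q,h)$
6. &emsp;**while** $Q$ has a key less than $2h$ **do**
7. &emsp;&emsp;merge the pair $A,B$ with the smallest key
8. &emsp;&emsp;remove $A$ and $B$ from the grids, and their entries from $Q$; store $A\cup B$
9. &emsp;&emsp;**for** every neighbour $C$ of $A\cup B$ **do** insert this pair with key Evaluate$(A\cup B,C)$
10. &emsp;empty $Q$ and the grids; $h\gets2h$

The scale of a round is the value of $h$ after line 4. We first prove correctness and then bound the work.

**Theorem 6.** *Linkage performs an $\eta$-accurate run. Throughout a round of scale $h$, the level is at least $h/2$ and all merges made so far have value less than $2h$.*

*Proof.* We show by induction that at the start of a round the level is at least $h/(1+\eta)$ and all earlier merges have value less than $h$. This holds initially.

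Suppose line 4 raises $h$ to $\ell/12$. Each group is then a single cluster. By Observation 1, points of different clusters are at least $\ell/2$ apart. By Observation 2(a), applied to single points, every cluster has a point within $\ell/12$ of its centroid. So centroids are at least $\ell/3$ apart, and the claim is preserved.

During the round, every merge has value at most its key, which is less than $2h$. Let $A,B$ be current clusters with $D(A,B)<2h$. Each has a point within $2h$ of its centroid, and these two points are less than $6h$ apart. By Observation 1, $A$ and $B$ are in the same group. By (3), their pair is in $Q$.

Thus, whenever line 7 is executed, a closest pair of clusters is in $Q$. The key of the merged pair is therefore at most $1+\eta$ times the level. When the inner loop stops, every pair has linkage at least $2h$ or key at least $2h$. The level is then at least $2h/(1+\eta)$, which completes the induction. ∎

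Corollary 5 concerns a single moment. We need the same bound for all clusters that exist at some time during a round.

**Lemma 7.** *Fix a round of scale $h$, a point $o$ and a constant $\gamma$. Among the clusters that exist during the round, $O(i+1)$ have class at most $i$ and satisfy $\omega(A)\|c(A)-o\|\le\gamma h$.*

*Proof.* Mark every cluster $S$ present at the start of the round that has class at most $i$ and satisfies $\omega(S)\|c(S)-o\|\le(\gamma+4)h$. By Corollary 5, $O(i+1)$ clusters are marked. This accounts for the clusters in the statement that are present at the start.

Let $A$ be a cluster in the statement that is created in this round, from $A_1$ and $A_2$. By Observation 2(a), $\omega(A_j)\|c(A_j)-c(A)\|\le2h$ for both $j$. By the same observation, $A_j$ contains a cluster $S$ from the start of the round with $\omega(S)\|c(S)-c(A_j)\|\le2h$. Since $\omega(S)\le\omega(A_j)\le\omega(A)$, the cluster $S$ is marked.

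So the merge that creates $A$ has a marked cluster on both sides. There are fewer such merges than marked clusters. ∎

Taking $o=c(B)$ and using (3), we see that a cluster $B$ of class $i$ has $O(i+1)$ neighbours of class at most $i$ over a whole round. For average and complete linkage, each cluster therefore takes part in $O(1)$ evaluations per round.

**Lemma 8.** *Summed over all rounds, the number of clusters that exist in awake groups is $O(n\log n)$. There are $O(n\log n)$ rounds.*

*Proof.* At scale $h$ a group has diameter at most $12nh$, so any two of its clusters have linkage at most $12nh\sqrt{2n}$. The scale at least doubles from one round to the next. By Theorem 6, after $O(\log n)$ rounds the level exceeds this bound. Hence all but at most one of the clusters that FillQueue finds in an awake group are merged within $O(\log n)$ rounds. That is at least half of them.

There are $2n-1$ clusters in the whole run, and each is merged at most once. FillQueue therefore finds $O(n\log n)$ clusters in total, and a further $n-1$ are created by merges. Finally, a round without an awake group treats at least one well-separated pair. ∎

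The next lemma plays the role that the bound on the smaller sides of well-separated pairs plays in [4]. Two nearby clusters can postpone their merge by absorbing other clusters and drifting apart. We show that one of them must grow geometrically while they do so.

**Lemma 9.** *For average linkage, the sum of $\min(|A|,|B|)$ over all calls Evaluate$(A,B)$ is $O(n\log n)$.*

*Proof.* Consider a call in a round of scale $h$. By (3) and Observation 2(b), $D(A,B)\le\gamma h$ with $\gamma=6d+4$. Put $H=2\gamma h$. We claim that, by the time the level reaches $H$ or the run ends, the cluster containing $A$ or the one containing $B$ has grown by a factor of at least $6/5$.

Suppose not. Then the two clusters have not been united, since that would double the smaller one. Let $A'$ and $B'$ be these clusters at some moment, and let $A'$ be merged with $C$. Put $\theta=|C|/(|A'|+|C|)$. Averaging the triangle inequality gives $D(C,B')\le D(C,A')+D(A',B')$, so

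$$D(A'\cup C,B')\le D(A',B')+\theta\,D(A',C)\le D(A',B')+1.25\,\theta H.$$

Each $\theta$ is at most the natural logarithm of the growth factor of its merge. The values of $\theta$ on one side therefore sum to at most $\ln(6/5)<0.19$. When the level reaches $H$, the two clusters have linkage at most $H/2+2\cdot0.19\cdot1.25H<H$. This is a contradiction.

By Theorem 6, the growth takes place within $O(1)$ rounds of the call. Charge one unit to each point of whichever of $A$ and $B$ grows. This pays for $\min(|A|,|B|)$.

Let the *tier* of a point $x$ be $\lfloor\log_{6/5}|A_x|\rfloor$, where $A_x$ is its current cluster. A charged point leaves its tier within $O(1)$ rounds, so $x$ is charged in $O(1)$ rounds per tier. In one such round a merge moves $c(A_x)$ by at most $2\theta h$. While $x$ stays in its tier, $c(A_x)$ thus moves by less than $h$ in total. By Lemma 7, $x$ belongs to $O(1)$ clusters during that time, and each takes part in $O(1)$ evaluations. So $x$ receives $O(1)$ units in each of its $O(\log n)$ tiers. ∎

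**Theorem 10.** *Apart from Evaluate, Linkage uses $O(n)$ space. It takes $O(n\log^2 n)$ time for average and complete linkage, and $O(n\log^3 n)$ time for Ward's method.*

*Proof.* Groups are kept in a union–find structure, together with a list of the awake ones. Anchor the grids of a group at one of its points. Cell indices then have absolute value $O(n^{3/2})$ and can be found by binary search. The nonempty cells of each grid are kept in a balanced search tree. A cell of grid $i$ has one list for clusters of class $i$ and one for clusters of higher class.

To find the neighbours of a cluster of class $j$, scan the first list of the $5^d$ surrounding cells in each of the grids $0,\dots,j$. Then scan the second list of those cells in grid $j$. Every cluster found is a neighbour.

Charge each pair of neighbours to a member of larger class. By Lemma 7, a cluster of class $j$ accounts for $O(j+1)$ grid operations, queue operations and evaluations per round. A grid or queue operation takes $O(\log n)$ time. We have $j=O(\log n)$ for Ward's method and $j=0$ otherwise, so Lemma 8 gives the time bounds.

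At any moment a cluster $A$ of class $j$ accounts for $O(j+1)=O(|A|)$ entries in the grids and in $Q$. The space is therefore linear. ∎

## 5 Evaluating a pair of clusters

### 5.1 Ward's method

We store the size and centroid of every cluster. Merging and evaluating then take constant time, and Theorems 6 and 10 give the following.

**Theorem 11.** *Ward's clustering of $n$ points in $\mathbb R^d$ can be computed exactly in $O(n\log^3n)$ time and $O(n)$ space.*

### 5.2 Average linkage

For every cluster $A$ we keep a structure that, given a point $x$, returns $\Sigma_A(x)=\sum_{a\in A}\|x-a\|$. To evaluate a pair, we query the structure of the larger cluster with each point of the smaller one. To merge, we insert the points of the smaller cluster into the structure of the larger one. There are $O(n\log n)$ queries by Lemma 9. There are $O(n\log n)$ insertions, since each one doubles the cluster of the inserted point.

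In the $\ell_1$ norm the sum splits over the coordinates. One balanced search tree per coordinate, storing subtree counts and sums, supports both operations in $O(\log n)$ time.

**Theorem 12.** *The $\ell_1$ average-linkage clustering of $n$ points in $\mathbb R^d$ can be computed exactly in $O(n\log^2n)$ time and $O(n)$ space.*

For the Euclidean norm we use series expansions, as in the fast multipole method [8,9]. The technique is standard. We give the details to obtain linear space.

**Lemma 13.** *Let $S\subset\mathbb R^d$ have $m$ points and let $L\ge\max(1,\log_2m)$ be an integer. In $O(mL^{d+1})$ time one can build a structure of size $O(m)$ that returns $\Sigma_S(x)$ with relative error at most $2^{-L}$ in $O(L^{d+2})$ time.*

*Proof.* Let $\Delta$ be the side length of a smallest axis-parallel cube containing $S$. Two points of $S$ are at least $\Delta$ apart, so $\Sigma_S(x)\ge\Delta$ for all $x$. Put

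$$p=L+2,\qquad M=\binom{2p+d}{d}=O(L^d),\qquad q=L+\lceil\log_2(m\sqrt d)\rceil=O(L).$$

Build a quadtree on the cube. Call a cell *heavy* if it has more than $(q+1)M$ points, and subdivide only heavy cells of depth less than $q$. For a heavy cell with centre $z$, store the sums over its points $a$ of all $M$ monomials of degree at most $2p$ in the coordinates of $a-z$. There are at most $m/M$ heavy cells, so the size is $O(m)$. The construction takes $O(mqM)$ time.

A query descends from the root and sums over non-heavy cells directly. Consider a heavy cell with centre $z$ and circumradius $r$, and put $y=x-z$. If $\|y\|\ge5r$, then for a point $a=z+b$ of the cell,

$$\|x-a\|=\|y\|\sqrt{1+u},\qquad u=\frac{\|b\|^2-2\langle y,b\rangle}{\|y\|^2},\qquad |u|<\tfrac12.$$

Truncating the binomial series after $u^p$ gives an error of at most $2^{-p}\|y\|\le2^{-L-1}\|x-a\|$. The truncated series is a polynomial of degree at most $2p$ in $b$. Horner's rule gives its coefficients in $O(pM)$ time, and the stored sums then give its total over the cell.

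If $\|y\|<5r$, we visit the children of the cell. At depth $q$ we instead replace its points by $z$. These replacements cause a total error of at most $2^{-L-1}\Delta$. Only $O(1)$ cells per depth are visited, and each costs $O(L^{d+1})$ time. ∎

**Theorem 14.** *For any integer $L\ge\log_2n$, a $2^{-L}$-accurate run of Euclidean average linkage on $n$ points in $\mathbb R^d$ can be computed in $O(nL^{d+2}\log^2n)$ time and $O(n)$ space.*

*Proof.* We may increase $L$ by a constant so that $\eta=2^{-L}\le1/(32\kappa)$. Apply Lemma 13 with precision $L+2$, and support insertions by the logarithmic method [6]. That is, store each cluster in blocks whose sizes are distinct powers of two, and rebuild two blocks of equal size as one. An inserted point takes part in $O(\log n)$ rebuilds, and a query visits $O(\log n)$ blocks.

Adding nonnegative quantities preserves the relative error. Dividing the resulting estimate of $D(A,B)$ by $1-2^{-L-2}$ gives a number between $D(A,B)$ and $(1+\eta)D(A,B)$. The bounds follow from Theorem 10 and the counts of queries and insertions above. ∎

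If at every step of the exact run the second smallest linkage exceeds the smallest by a factor of more than $1+2^{-L}$, then the run in Theorem 14 is the exact one. Alternatively, we can evaluate each pair by direct summation, in $O(|A||B|)$ time. By Lemma 9 this computes an exact run on every input in $O(n^2\log n)$ time and linear space.

### 5.3 Complete linkage

Let $\Phi$ be the *spread* of $V$, the ratio of its largest to its smallest distance. Let $T_d(m)$ bound the time to compute the diameter of $m$ points in $\mathbb R^d$, where $T_d(m)/m$ is nondecreasing.

**Theorem 15.** *The complete-linkage clustering of $n$ points in $\mathbb R^d$ can be computed exactly in $O(T_d(n)\log(2\Phi)+n\log^2n)$ time.*

*Proof.* Current clusters have diameter at most the level, so $D(A,B)$ is the diameter of $A\cup B$. In a round of scale $h$, all clusters containing a point $x$ have their centroids within $2h$ of $x$. By Lemma 7 there are $O(1)$ of them, and each is evaluated $O(1)$ times. The evaluations of one round thus have total size $O(n)$ and take $O(T_d(n))$ time.

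The scale starts at no less than a twelfth of the smallest distance. By Theorem 6 it never exceeds twice the largest distance in any round. So there are $O(\log(2\Phi))$ rounds, and Theorem 10 bounds the remaining work. ∎

We have $T_3(n)=O(n\log n)$ [16], and randomized algorithms compute the diameter in subquadratic time in every fixed dimension [3]. The value of the last merge is the diameter of $V$. For polynomial spread, computing the merges with their values is therefore equivalent to computing the diameter, up to logarithmic factors.

## 6 Conclusion

In fixed dimension, Ward's method and average linkage can be run in near-linear time and linear space, whatever the spread. The output is exact for Ward's method and for $\ell_1$ average linkage. For Euclidean average linkage, the cost is polynomial in the number of bits to which merges are decided. Complete linkage costs a logarithmic number of diameter computations when the spread is polynomial.

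We have not implemented the algorithms. The constant in Lemma 3 is doubly exponential in a polynomial in $d$. It enters only the analysis and the threshold on $\eta$, and we expect that it can be much improved. It also remains open whether the spread can be removed from Theorem 15, and whether $O(n\log n)$ time suffices for Theorems 11 and 12.
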